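\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[left=2cm,top=2.5cm,right=2cm,bottom=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rem}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\renewcommand{\d}{\delta}
\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\newcommand{\La}{\Lambda}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\diag}{diag}

\begin{document}

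\title{Global elastic waves for truncated fractional gradients:\\ a sharp logarithmic threshold in the horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the motion of a three-dimensional isotropic hyperelastic medium in which the deformation gradient is replaced by a truncated fractional gradient of order $s$ and horizon $\d$. In classical elasticity, arbitrarily small smooth waves can form singularities unless the material satisfies a null condition. We prove that a finite horizon removes this restriction: smooth data of size at most $c/\log(e/\d)$ produce global smooth solutions, which scatter. The logarithmic threshold has the optimal order for every genuinely nonlinear material. We also obtain second order convergence to classical nonlinear elastodynamics as the horizon vanishes. The kernel is required to have positive group velocity. This holds for every admissible cut-off if $s\ge 1/4$, and for suitable cut-offs for each $s\in(0,1)$.
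\end{abstract}

\section{Introduction}

Nonlocal theories of solids, such as peridynamics \cite{Si}, give the material an internal length, the horizon $\d$. A basic question is whether this length changes the nonlinear dynamics, and how large it has to be in order to do so. We answer this question for small waves in the model of hyperelasticity built on the truncated fractional gradient $D^s_\d$ of Bellido, Cueto and Mora-Corral \cite{BCM1,BCM2}. The vector calculus and the Helmholtz decomposition for this operator were developed by Bellido, Cueto, Foss and Radu \cite{BCFR}, who point to nonlinear continuum mechanics and to the vanishing horizon limit as intended applications.

Let $W$ be a stored energy function. The action $\iint \frac12|\p_t u|^2-W(I+D^s_\d u)$ leads to the following equation for the displacement $u$:
\begin{equation}\label{eq:main}
\p_t^2u=\diver^s_\d DW(I+D^s_\d u),\qquad x\in\R^3 .
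\end{equation}
For $\d=0$ this is classical elastodynamics. There, a spherical wave of initial size $\e$ steepens at the rate $\e/t$ and typically breaks at a time of order $e^{C/\e}$. For $\d>0$ the system is still quasilinear and conservative, but it is also dispersive, and waves of unit length feel the dispersion after a time $\d^{-2}$. Comparing the two times suggests that the outcome is decided by the size of $\e\log(1/\d)$. We show that this is the case.

\subsection{Motivation for the problem. Literature review}

The static theory of the model is well developed. Minimizers exist for polyconvex and quasiconvex energies \cite{BCM2,CKS1}, the limit $\d\to0$ is treated in \cite{CKS2}, and linearization has recently been justified in \cite{BG,KMS}.

Less is known about evolution problems with singular kernels. Linear models are analysed in \cite{AM,CDFMV}. Global weak solutions of a nonlinear bond-based model are constructed in \cite{CDMV}. For one-dimensional quasilinear nonlocal equations, smooth solutions are known on time intervals that are polynomial in $1/\e$ \cite{EEE}. We are not aware of an earlier global regularity theorem for \eqref{eq:main}, even with a fixed horizon.

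In the classical case, John proved that small radial solutions blow up when the material is genuinely nonlinear \cite{J84}, and that small solutions live up to time $e^{c/\e}$ \cite{J88}; see also \cite{KS,HZ}. The global existence theorems of Agemi \cite{Ag} and Sideris \cite{Sid} require a null condition, which generic materials violate. Dispersion is known to prevent shocks in other three-dimensional models, for example in plasmas \cite{GP,IP}. Those results are proved by normal forms and an analysis of resonances, with the strength of the dispersion fixed.

Our proof uses no analysis of resonances. It builds on the space-time $L^2$ method of \cite{KSS,MS,St}, which Zha \cite{Zha} and Hidano and Zha \cite{HZ} adapted to classical elasticity by applying a multiplier to each Helmholtz component. It also uses the principle that angular regularity improves space-time estimates \cite{MNNO,St}, applied to a quadratic dispersive equation in \cite{GHN}.

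These tools do not suffice for \eqref{eq:main}. Waves of frequency $\xi$ travel with speed comparable to $(1+\d|\xi|)^{s-1}$, so short waves are nearly at rest. The local energy estimate then degenerates and cannot absorb the work done by the time-dependent coefficients. We overcome this by replacing the energy with the wave action, corrected to high order as in linear adiabatic theory \cite{Ne}. The resulting errors carry a factor of the group velocity, which compensates for the degeneration.

\subsection{Main contributions and organization of the paper}

For isotropic materials and kernels with positive group velocity we obtain the following results.
\begin{enumerate}[(i)]
\item Data of size $\e\le c/\log(e/\d)$ produce global smooth solutions that scatter (Theorem \ref{th:global} \emph{a)}). No null condition and no symmetry of the data are assumed. Thus a horizon that is exponentially small in $1/\e$ already prevents the singularities found by John.
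\item Uniformly in the horizon, solutions exist up to time $e^{c/\e}$ and converge to the classical solution at the rate $\d^2$ (Theorem \ref{th:global} \emph{b)}).
\item The threshold in (i) has the optimal order. For every genuinely nonlinear material there are data of size $C/\log(1/\d)$ whose solutions leave a fixed neighbourhood of the reference state (Theorem \ref{th:sharp}).
\item The main tool is an energy and local energy estimate for the nonlocal Lam\'e system with variable coefficients, uniform in time and in $\d$ (Theorem \ref{th:var}).
\end{enumerate}

{\bf Organization of the paper.} Section \ref{se:prelim} fixes the setting. Section \ref{se:free} treats free waves and explains the origin of the logarithm. Section \ref{se:var} treats variable coefficients. Global existence is proved in Section \ref{se:global} and optimality in Section \ref{se:sharp}. After the conclusions, an appendix contains the computations on the kernel and the local existence proof.

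\section{Preliminaries}\label{se:prelim}

\subsection{Notation}

We use $\widehat f(\xi)=\int f e^{-ix\cdot\xi}dx$, $\omega=\xi/|\xi|$ and $\jb{x}=(1+|x|^2)^{1/2}$. A Fourier multiplier is denoted by its symbol, and $(\cdot,\cdot)_{L^2}$ is the Hermitian product. The constants in $\lesssim$ and $\simeq$ never depend on $\d\in[0,1]$ or on the time interval $[0,T]$.

The letter $R$ runs over $1,2,4,\dots$ Let $\Gamma_1=\{|x|<2\}$, let $\Gamma_R=\{R\le|x|<2R\}$ for $R\ge2$, and put $h_R=(R^2+|x|^2)^{1/2}$. For functions on $[0,T]\times\R^3$ we define
\[
\|F\|_X=\sup_R\|Rh_R^{-3/2}F\|_{L^2_tL^2_x},\qquad
\|F\|_Y=\sum_RR^{1/2}\|F\|_{L^2_tL^\infty(\Gamma_R)} .
\]
Since $\|F\|_{L^2L^2(\Gamma_R)}\lesssim R^{1/2}\|F\|_X$, summation over $R$ gives
\begin{equation}\label{eq:XY}
\|F_1F_2\|_{L^1L^2}\lesssim\|F_1\|_Y\|F_2\|_X,\qquad \|\jb{x}^{-1}F\|_{L^2L^2}\lesssim\|F\|_X .
\end{equation}
Translation by $y$ has norm $O(\jb{y}^{1/2})$ on $Y$, as one sees by separating $R\le8\jb{y}$ from $R>8\jb{y}$. Hence
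\begin{equation}\label{eq:conv}
\|\jb{\cdot}^{-4}*F\|_Y\lesssim\|F\|_Y .
\end{equation}

\subsection{Nonlocal operators and their dispersion relation}

Fix $0<s<1$. As in \cite{BCM1,BCFR}, an \emph{admissible cut-off} is a nonincreasing $w\in C^\infty([0,\infty))$ that has compact support in $[0,1)$ and is a positive constant near $0$. Set
\[
Q(x)=\int_{|x|}^\infty\frac{w(\tau)}{\tau^{3+s}}\,d\tau,\qquad Q^s_\d(x)=\d^{-3}Q(x/\d),
\]
and normalize $w$ so that $\int Q=1$. The nonlocal gradient and divergence are
\[
D^s_\d u=Q^s_\d*\nabla u=\d^{s-1}\int\big(u(x)-u(y)\big)\otimes\frac{x-y}{|x-y|}\,\frac{w(|x-y|/\d)}{|x-y|^{3+s}}\,dy,
\qquad \diver^s_\d=Q^s_\d*\diver .
\]
The normalization makes $D^s_\d$ exact on affine maps. Write $\widehat Q(\xi)=q(|\xi|)$ and $\La(r)=rq(r)$, and put
\[
q_\d(\xi)=q(\d|\xi|),\qquad \La_\d(\xi)=|\xi|q_\d(\xi),\qquad \nu_\d(\xi)=\La'(\d|\xi|).
\]
Then $D^s_\d=q_\d\nabla$ and $\nabla\La_\d=\nu_\d\,\omega$. For $\d=0$ we have $q_0=1$ and recover the classical operators. The next two results are proved in the appendix.

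\begin{lem}\label{lem:q}
The function $q$ is even and entire, with $q(0)=1$. On $\R$ it satisfies $q\simeq\jb{r}^{s-1}$ and $|q^{(k)}|\le C_k\jb{r}^{s-1-k}$. Moreover $\La'''(0)<0$, and for large $r$ we have $\La'(r)\simeq r^{s-1}$ and $-\La''(r)\simeq r^{s-2}$.
\end{lem}

We assume throughout that the group velocity is positive:
\begin{equation}\label{P}\tag{P}
\La'(r)>0\quad\text{for all }r>0 .
\end{equation}
By Lemma \ref{lem:q}, this gives $\nu_\d\simeq q_\d$.

\begin{prop}\label{prop:P}
\begin{enumerate}[a)]
\item If $s\ge1/4$, every admissible cut-off satisfies \eqref{P}.
\item For every $s\in(0,1)$ there are admissible cut-offs that satisfy \eqref{P}.
\end{enumerate}
\end{prop}

\subsection{The equation of motion and functional spaces}

Let $W$ be smooth near $I$, frame indifferent and isotropic, with $DW(I)=0$. Put
\[
\sigma(G)=DW(I+G),\qquad A(G)=D^2W(I+G),\qquad A_0=A(0).
\]
A symmetric linear map $A$ on $\R^{3\times3}$ has the acoustic tensor $b\mapsto(A[b\otimes\omega])\omega$, which is a real symmetric matrix. By isotropy, the acoustic tensor of $A_0$ is
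\[
M_0=c_1^2\Pi_1+c_2^2\Pi_2,\qquad \Pi_1=\omega\otimes\omega,\quad\Pi_2=I-\Pi_1 .
\]
We assume strong ellipticity at the identity, that is, $c_1,c_2>0$. Nothing else is required of $W$. In the variables $U=(v,G)=(\p_tu,D^s_\d u)$, equation \eqref{eq:main} reads
\begin{equation}\label{eq:sys}
\p_tv=\diver^s_\d\sigma(G),\qquad\p_tG=D^s_\d v .
\end{equation}

Let $Z$ stand for the three derivatives $\p_j$ and the three generators of rotations. The rotation associated with a skew matrix $E$ acts on scalars as $\Omega=(Ex)\cdot\nabla$, on vector fields as $\Omega v-Ev$, and on matrix fields as $\Omega G-EG+GE$. We write $Z^\a$ for an ordered product of $|\a|$ such operators.

\begin{definition}
Let $\|f\|_k=\sum_{|\a|\le k}\|Z^\a f\|_{L^2}$. The space $\cH^k$ consists of the pairs $(v,G)$ with finite norm $\|\cdot\|_k$ such that the rows of $G$ are curl-free. We set $\cH^\infty=\bigcap_k\cH^k$.
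\end{definition}

Sobolev's inequality on $\mathbb S^2$ and integration in the radial variable give the standard bound
\begin{equation}\label{eq:sob}
\jb{x}|f(x)|\lesssim\|f\|_3 .
\end{equation}
Fix $r_*>0$ such that $|A(G)-A_0|\le\frac12\min\{c_1^2,c_2^2\}$ for $|G|\le2r_*$. By a \emph{solution} on $[0,T]$ we mean $U\in C^\infty([0,T];\cH^\infty)$ that satisfies \eqref{eq:sys} and $|G|\le r_*$.

The fields $Z$ commute with $D^s_\d$ and $\diver^s_\d$. Since $\sigma(O^TGO)=O^T\sigma(G)O$ for all rotations $O$, they also obey the usual chain rule on $\sigma(G)$. Consequently $U_\a=(v_\a,G_\a)=Z^\a U$ satisfies $\p_tG_\a=D^s_\d v_\a$ and
\begin{align}
\p_tv_\a&=\diver^s_\d\big(A(G)G_\a\big)+q_\d\sum_{|\b|\le|\a|}b_{\a\b}G_\b\label{eq:quasi}\\
&=\diver^s_\d(A_0G_\a)+q_\d\sum_{|\b|\le|\a|+1}\tilde b_{\a\b}G_\b .\label{eq:semi}
\end{align}
Here $b_{\a\b}$ and $\tilde b_{\a\b}$ are smooth functions of $(G_{\a'})_{|\a'|\le1+|\a|/2}$ that vanish at the origin. Indeed, every nonlinear term is at least quadratic and carries at most $|\a|+1$ derivatives, and we take for $G_\b$ a factor of highest order.

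\begin{lem}\label{lem:local}
Solutions are unique, forward and backward in time. For each $N\ge7$ there is $\eta_0>0$, independent of $\d$, such that every $U_0\in\cH^\infty$ with $\|U_0\|_N\le\eta_0$ is the initial value of a solution on $[0,1]$.
\end{lem}

The proof is in the appendix.

\subsection{Symbol calculus}

\begin{definition}
A \emph{majorant} is a function $\rho(t,\cdot)=\jb{\cdot}^{-4}*f(t,\cdot)$, where $f\ge0$ is bounded and continuous and $f(t,\cdot)\not\equiv0$ for each $t$.
\end{definition}

A majorant satisfies $|\p_x^\a\rho|\le C_\a\rho$ and $\rho(t,x)\le C\jb{x-y}^4\rho(t,y)$, with constants independent of $f$.

For a weight $m(x,\xi)>0$, let $S(m)$ be the class of matrix symbols with $|\p_x^\a\p_\xi^\b p|\le C_{\a\b}\,m\jb{\xi}^{-|\b|}$. Let $\Psi(m)$ be the class of their Weyl quantizations $\Op(p)$. The class $S_{\rm sc}(m)$ is defined with the additional factor $\jb{x}^{-|\a|}$ on the right. Our weights are products of powers of $q_\d$, $\jb{\xi}$, $\jb{x}$ and, for $S(m)$ only, of $h_R$ and $\rho$. They are admissible in the sense of H\"ormander, uniformly in $\d$, $R$, $t$ and $f$. We use the following facts \cite[Th.\ 18.5.4 and 18.6.3]{Ho}, \cite[Ch.\ 2]{Le}.
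\begin{enumerate}[a)]
\item $\Op(p)^*=\Op(p^*)$, and operators in $\Psi(1)$ are bounded on $L^2$.
\item If $p_j\in S(m_j)$, the symbol of $\Op(p_1)\Op(p_2)$ is $p_1p_2$ modulo $S(m_1m_2\jb{\xi}^{-1})$.
\item If $p_j\in S_{\rm sc}(m_j)$, that remainder lies in $S_{\rm sc}(m_1m_2\jb{x}^{-1}\jb{\xi}^{-1})$. If the $p_j$ are also scalar, the symbol of $i[\Op(p_1),\Op(p_2)]$ is $\nabla_\xi p_1\cdot\nabla_xp_2-\nabla_xp_1\cdot\nabla_\xi p_2$ modulo $S_{\rm sc}(m_1m_2\jb{x}^{-2}\jb{\xi}^{-2})$.
\end{enumerate}
Each operator bound obtained in this way depends on finitely many of the constants $C_{\a\b}$. By mollification, it remains valid when only that many derivatives in $x$ are controlled.

Conjugation with $h_R^{-3/2}$ shows that $\Psi(1)$ acts boundedly on $X$. If $\cR(t)$ is bounded in $\Psi(\rho q_\d)$, then $\cR\circ q_\d^{-1/2}\circ\rho^{-1}$ is bounded in $\Psi(1)$. Therefore \eqref{eq:XY} gives
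\begin{equation}\label{eq:rem}
\|\cR V\|_{L^1L^2}\lesssim\|\rho\|_Y\,\|q_\d^{1/2}V\|_X\qquad\text{for }\cR\in\Psi(\rho q_\d).
\end{equation}
All errors caused by variable coefficients will be brought into this form.

\section{Helmholtz decomposition and space-time estimates}\label{se:free}

In the whole space, the nonlocal Helmholtz decomposition of \cite{BCFR} is given by the projections $\Pi_1$ and $\Pi_2$, since $q_\d$ cancels in $D^s_\d(\diver^s_\d D^s_\d)^{-1}\diver^s_\d$. For $V=(v,H)\in\cH^0$ define $g$ by $\widehat g=-i\widehat H\omega$, so that $\widehat H=i\widehat g\otimes\omega$. The linear system
\[
\p_tv=\diver^s_\d(A_0H),\qquad \p_tH=D^s_\d v
\]
becomes $\p_tv=-\La_\d M_0g$, $\p_tg=\La_\d v$. Its group $E_\d(t)$ therefore acts on the components $\Pi_j(v\pm ic_jg)$ as $e^{\pm ic_jt\La_\d}$. It commutes with $Z$ and is uniformly bounded on each $\cH^k$.

\begin{prop}\label{prop:free}
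Let $\ell=\min\{\log(e/\d),\log(e+T)\}$. Then
\[
\|q_\d^{1/2}E_\d(t)V\|_X\lesssim\|V\|_0,\qquad\|E_\d(t)V\|_Y\lesssim\ell\,\|V\|_6 .
\]
\end{prop}

\begin{proof}
The change of variables above and its inverse are bounded for every norm $\|\cdot\|_k$. It is therefore enough to consider $e^{it\La_\d}f$ with $f$ scalar.

\emph{Part 1.} The first bound is the usual smoothing estimate \cite{KPV}. After splitting $\widehat f$ into six pieces, we may assume that $\xi_1\ge|\xi|/2$ on its support. There $\p_{\xi_1}\La_\d\simeq q_\d$. The change of variable $\xi_1\mapsto\La_\d(\xi)$ and Plancherel's theorem in $(t,x_2,x_3)$ give
\[
\sup_{x_1}\|q_\d^{1/2}e^{it\La_\d}f\|_{L^2_{t,x_2,x_3}}\lesssim\|f\|_0 .
\]
The bound follows because $\int R^2(R^2+x_1^2)^{-3/2}dx_1=2$.

\emph{Part 2.} We now prove a one-dimensional estimate. For $\kappa\ge0$ let
\[
\phi(r)=rq(\kappa r)/q(\kappa),\qquad\vartheta=\min\{1,\kappa\}.
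\]
On $[1/4,4]$ we have $\phi'\simeq1$, and each derivative of $\phi$ is bounded uniformly in $\kappa$. Take a real $\psi\in C_c^\infty(1/4,4)$ equal to $1$ on $[1/2,2]$, and let $K(t,y)=\int e^{i(t\phi(r)+yr)}\psi(r)^2dr$. We claim that, for some fixed $0<\b\le1/4$,
\[
|K(t,y)|\lesssim\jb{\vartheta^2t}^{-2\b}.
\]
For small and for large $\kappa$, Lemma \ref{lem:q} gives $|\phi''|\simeq\vartheta^2$, and van der Corput's lemma applies. For the remaining $\kappa$, the variable $\kappa r$ stays in a fixed compact interval. Since $\La$ is analytic and not affine, this interval is a finite union of closed intervals on each of which some $\La^{(k)}$, $k\ge2$, has no zero. Van der Corput's lemma applies on each of them, which proves the claim.

Integration by parts also gives $|K(t,y)|\lesssim t^{-2}$ for $|t|\ge C|y|$. Hence
\[
\int_\R\sup_{|y|\le4R}|K(t,y)|\,dt\lesssim R\jb{\vartheta^2R}^{-2\b}.
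\]
By the $TT^*$ argument and Young's inequality, every $a$ supported in $[1/2,2]$ satisfies
\begin{equation}\label{eq:1d}
\Big\|\int e^{i(t\phi(r)+yr)}a(r)\,dr\Big\|_{L^2_t(\R)L^\infty(|y|\le2R)}\lesssim R^{1/2}\jb{\vartheta^2R}^{-\b}\|a\|_{L^2}.
\end{equation}

\emph{Part 3.} Let $\widehat f$ be supported in $1/2\le|\xi|\le2$, and expand $\widehat f(r\omega)=\sum a_{lm}(r)Y_{lm}(\omega)$ in orthonormal spherical harmonics. By the Funk--Hecke formula, with $P_l$ the Legendre polynomials,
\[
e^{it\phi(|\xi|)}f(x)=\frac1{4\pi^2}\sum_{l,m}Y_{lm}\Big(\frac x{|x|}\Big)\int e^{it\phi(r)}r^2a_{lm}(r)\int_{-1}^1e^{ir|x|\tau}P_l(\tau)\,d\tau\,dr .
\]
We have $|P_l|\le1$ and $|P_l'|\le l^2$ on $[-1,1]$. After an integration by parts, the inner integral equals $(ir|x|)^{-1}\int e^{ir|x|\tau}d\mu_l(\tau)$, where $\mu_l$ is a measure on $[-1,1]$ of total variation at most $2+2l^2$. We apply \eqref{eq:1d} to the original expression if $R=1$ and to the new one if $R\ge2$. Since $|Y_{lm}|\lesssim\jb{l}^{1/2}$, we obtain
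\begin{equation}\label{eq:unit}
\|e^{it\phi(|\xi|)}f\|_{L^2L^\infty(\Gamma_R)}\lesssim\frac{\sum_{l,m}\jb{l}^{5/2}\|a_{lm}\|_{L^2}}{R^{1/2}\jb{\vartheta^2R}^{\b}}
\lesssim\frac{\sum_{|\a|\le4}\|\Omega^\a f\|_{L^2}}{R^{1/2}\jb{\vartheta^2R}^{\b}} .
\end{equation}
The last step uses the Cauchy--Schwarz inequality and $\sum_{l,m}\jb{l}^{-3}<\infty$. Summing \eqref{eq:unit} over $R$ also gives a bound in $L^2L^\infty(\R^3)$.

\emph{Part 4.} For general $f$, take a radial Littlewood--Paley decomposition $f=\sum f_\mu$, $\mu\in2^{\mathbb Z}$. Rescale $f_\mu$ to unit frequency and apply Part 3 with $\kappa=\d\mu$. The rescaling produces the factor $\mu\,q(\d\mu)^{-1/2}\lesssim\mu\jb{\mu}^{1/2}$. Also $\|\Omega^\a f_\mu\|_{L^2}\lesssim\jb{\mu}^{-2}\|f\|_6$ for $|\a|\le4$. Therefore
\[
R^{1/2}\|e^{it\La_\d}f_\mu\|_{L^2L^\infty(\Gamma_R)}\lesssim\mu^{1/2}\jb{\mu}^{-1}d_{\mu,R}\,\|f\|_6,
\]
where $d_{\mu,1}=1$ and $d_{\mu,R}=\min\{(\mu R)^{1/2},\jb{\vartheta^2\mu R}^{-\b}\}$ for $R\ge2$. If $\d>0$, then
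\[
\sum_Rd_{\mu,R}\lesssim1+\log(1/\vartheta)\lesssim(1+|\log\mu|)\log(e/\d).
\]
Summation over $\mu$ proves the second bound with the factor $\log(e/\d)$.

For every $\d\in[0,1]$ we have $d_{\mu,R}\le1$, so each term of $\|e^{it\La_\d}f\|_Y$ is $O(\|f\|_6)$. By \eqref{eq:sob}, the term of index $R$ is also $O((T/R)^{1/2}\|f\|_3)$. Using the first bound for $R\le T$ and the second for $R>T$ gives the factor $\log(e+T)$.
\end{proof}

\section{The nonlocal Lam\'e system with variable coefficients}\label{se:var}

The aim of this section is the following estimate, which loses no derivatives.

\begin{theo}\label{th:var}
There are $k_0\in\mathbb N$ and $\eta_1>0$, depending only on $s$, $w$ and $A_0$, with the following property. Let $\rho$ be a majorant with $\|\rho\|_{L^\infty}+\|\rho\|_Y\le\eta_1$. Let $a(t,x)$ be a smooth field of symmetric linear maps on $\R^{3\times3}$, with bounded derivatives, such that
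\[
|\p_{t,x}^\a a|\le\rho\qquad\text{for }|\a|\le k_0 .
\]
If $V=(v,H)\in C^1([0,T];\cH^\infty)$ satisfies $\p_tV=\big(\diver^s_\d((A_0+a)H),D^s_\d v\big)+F$, then
\[
\|V\|_{L^\infty L^2}+\|q_\d^{1/2}V\|_X\lesssim\|V(0)\|_0+\|F\|_{L^1L^2}.
\]
\end{theo}

The usual energy identity contains the term $((\p_ta)H,H)_{L^2}$. It has no factor $q_\d$, so \eqref{eq:rem} does not apply to it. We first construct a quadratic form that avoids this term. Let $M(t,x,\omega)$ be the acoustic tensor of $A_0+a$, and put
\[
\cA=\begin{pmatrix}0&-M\\ I&0\end{pmatrix},\qquad
J=\begin{pmatrix}0&iI\\-iI&0\end{pmatrix}.
\]
Let $\cA_0$ be the value of $\cA$ for $a=0$. The symmetry of $M$ and $M_0$ gives
\begin{equation}\label{eq:sympl}
J\cA+\cA^*J=0,\qquad J\cA_0+\cA_0^*J=0 .
\end{equation}
In this section, a symbol class involving $\rho$ is understood to include the same bounds for time derivatives. Only finitely many derivatives of $a$ are ever used, and their number does not depend on $\rho$ or $\d$. This number is $k_0$.

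\begin{lem}[\textbf{Adiabatic invariant}]\label{lem:adiab}
If $\eta_1$ is small, there is a Hermitian symbol $\cS$ on $\{|\xi|\ge1\}$ such that
\[
\cS-\diag(M_0^{-1/2},M_0^{1/2})\in S(\rho),\qquad
\p_t\cS+\La_\d(\cS\cA+\cA^*\cS)\in S(\rho q_\d).
\]
\end{lem}

\begin{proof}
Let $\Sigma=\diag(I,-I)$. To a matrix function $\cT$ with $\cT^*\Sigma\cT=J$ we associate
\[
\cC=(\p_t\cT+\La_\d\cT\cA)\cT^{-1},\qquad\cS=\cT^*\cT .
\]
By \eqref{eq:sympl}, $\Sigma\cC+\cC^*\Sigma=0$. Thus the diagonal $3\times3$ blocks of $\cC$ are skew-Hermitian, and $\cC^{21}=(\cC^{12})^*$. It follows that
\begin{equation}\label{eq:defect}
\p_t\cS+\La_\d(\cS\cA+\cA^*\cS)=\cT^*(\cC+\cC^*)\cT=2\,\cT^*\begin{pmatrix}0&\cC^{12}\\(\cC^{12})^*&0\end{pmatrix}\cT .
\end{equation}
Let $\mathcal D=\diag(M^{1/2},-M^{1/2})$. We construct such matrices $\cT_k$ with
\begin{equation}\label{eq:ind}
\cT_k-\cT_0\in S(\rho),\qquad\cC_k-i\La_\d\mathcal D\in S(\rho),\qquad\cC_k^{12}\in S(\rho\La_\d^{-k}).
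\end{equation}
Note that $\La_\d\gtrsim|\xi|^s\ge1$ in our region. We start with
\[
\cT_0=\frac1{\sqrt2}\begin{pmatrix}M^{-1/4}&iM^{1/4}\\M^{-1/4}&-iM^{1/4}\end{pmatrix}.
\]
Direct multiplication gives $\cT_0^*\Sigma\cT_0=J$, $\cT_0\cA=i\mathcal D\cT_0$ and $\cT_0^*\cT_0=\diag(M^{-1/2},M^{1/2})$. Since $\p_t\cT_0\in S(\rho)$, \eqref{eq:ind} holds for $k=0$.

Given $\cT_k$, let $B$ solve
\[
i\La_\d\big(M^{1/2}B+BM^{1/2}\big)=\cC_k^{12}.
\]
As $M$ is uniformly positive definite, the map $B\mapsto M^{1/2}B+BM^{1/2}$ has a bounded inverse that depends smoothly on $M$, whatever the multiplicities of the eigenvalues. So $B\in S(\rho\La_\d^{-k-1})$. Put
\[
\mathcal B=\begin{pmatrix}0&B\\B^*&0\end{pmatrix},\qquad\cT_{k+1}=e^{\mathcal B}\cT_k .
\]
The matrix $\mathcal B$ is Hermitian and anticommutes with $\Sigma$, hence $\cT_{k+1}^*\Sigma\cT_{k+1}=J$. Moreover,
\[
\cC_{k+1}=e^{\mathcal B}\cC_ke^{-\mathcal B}+(\p_te^{\mathcal B})e^{-\mathcal B}
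=\cC_k+i\La_\d[\mathcal B,\mathcal D]\quad\text{modulo }S(\rho\La_\d^{-k-1}).
\]
Here the terms at least quadratic in $\mathcal B$ lie in $S(\rho^2\La_\d^{-2k-1})\subset S(\rho\La_\d^{-k-1})$. The $(1,2)$ block of $\cC_k+i\La_\d[\mathcal B,\mathcal D]$ vanishes by the choice of $B$. This proves \eqref{eq:ind} for $k+1$.

Finally, take $k\ge(1-s)/s$, so that $\La_\d^{-k}\lesssim|\xi|^{s-1}\lesssim q_\d$. By \eqref{eq:defect}, $\cS=\cT_k^*\cT_k$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:var}]
Let $\chi(\xi)$ be smooth and radial, with $0\le\chi\le1$, $\chi=0$ for $|\xi|\le1$ and $\chi=1$ for $|\xi|\ge2$. Put $\chi_\lambda=\chi(\cdot/\lambda)$. The number $\lambda\ge8$ will be fixed in Part 3. Constants may depend on $\lambda$, except those denoted by $C_*$. We set
\[
\cN=\|V(0)\|_0+\|F\|_{L^1L^2}+\|\rho\|_Y\|q_\d^{1/2}V\|_X,
\]
which is finite because $T$ is. The letter $\cR$ denotes various operators in $\Psi(\rho q_\d)$.

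\emph{Part 1. Reduction at high frequency.} Let $y=\chi_\lambda(v,g)$, with $g$ as in Section \ref{se:free}. Each of $y$ and $\chi_\lambda V$ is obtained from the other by a Fourier multiplier in $S(1)$. The symbol of $\diver^s_\d$ lies in $S(q_\d\jb{\xi})$, and $\chi_\lambda\widehat H=i\chi_\lambda\widehat g\otimes\chi\omega$. The composition rule therefore gives
\[
\chi_\lambda\diver^s_\d(aH)=\diver^s_\d(a\chi_\lambda H)+\cR H=-\Op\big(\chi\La_\d(M-M_0)\big)\chi_\lambda g+\cR H .
\]
By \eqref{eq:rem},
\begin{equation}\label{eq:y}
\p_ty=\Op(\chi\La_\d\cA)y+\tilde F,\qquad\|\tilde F\|_{L^1L^2}\lesssim\cN .
\end{equation}
For the same reason, $\|\cR y\|_{L^1L^2}\lesssim\cN$.

\emph{Part 2. The action.} Let $\mathcal E=(\Op(\chi\cS)y,y)_{L^2}$. For small $\eta_1$ we have $\mathcal E\simeq\|y\|_0^2$, since $\chi y=y$ and the variable part of $\Op(\chi\cS)$ has norm $O(\eta_1)$. By \eqref{eq:y},
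\[
\mathcal E'=(\mathcal Gy,y)_{L^2}+2\operatorname{Re}(\Op(\chi\cS)y,\tilde F)_{L^2},
\]
where
\[
\mathcal G=\Op(\chi\p_t\cS)+\Op(\chi\cS)\Op(\chi\La_\d\cA)+\Op(\chi\La_\d\cA^*)\Op(\chi\cS).
\]
Split $\cS$ and $\cA$ into a Fourier multiplier and a symbol in $S(\rho)$. Two multipliers compose exactly, and every other product has its remainder in $\Psi(\rho q_\d)$. Modulo $S(\rho q_\d)$, the symbol of $\mathcal G$ is thus
\[
\chi^2\big(\p_t\cS+\La_\d(\cS\cA+\cA^*\cS)\big)+(\chi-\chi^2)\p_t\cS .
\]
The first term is in $S(\rho q_\d)$ by Lemma \ref{lem:adiab}. So is the second, which is supported in $|\xi|\le2$. Hence $\mathcal G\in\Psi(\rho q_\d)$, and integration in time gives
\begin{equation}\label{eq:en}
\|y\|_{L^\infty L^2}\lesssim\cN .
\end{equation}

\emph{Part 3. Local energy.} Define
\[
P_j^\pm(v,g)=\chi\Pi_j(v\pm ic_jg),\qquad z_j^\pm=P_j^\pm y,\qquad m_R=\chi(\xi)\frac{x\cdot\omega}{h_R(x)} .
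\]
The symbols $m_R$ are bounded in $S_{\rm sc}(1)$. Consider the self-adjoint operator
\[
\mathcal M=\sum_{j,\pm}\mp c_j^{-1}(P_j^\pm)^*\Op(m_R)P_j^\pm .
\]
Its symbol is $-2\chi^2m_RJ$ modulo $S(\jb{\xi}^{-1})$. By \eqref{eq:sympl}, the principal symbol of
\[
\mathcal M\Op\big(\chi\La_\d(\cA-\cA_0)\big)+\Op\big(\chi\La_\d(\cA-\cA_0)^*\big)\mathcal M
\]
vanishes, so this operator lies in $\Psi(\rho q_\d)$. Also $P_j^\pm\cA_0=\pm ic_jP_j^\pm$. Differentiating $(\mathcal My,y)_{L^2}$ and using \eqref{eq:y} and \eqref{eq:en}, we obtain
\begin{equation}\label{eq:mor}
\sum_{j,\pm}\int_0^T\big(i[\chi\La_\d,\Op(m_R)]z_j^\pm,z_j^\pm\big)_{L^2}dt\lesssim\cN^2,
\end{equation}
uniformly in $R$.

For $|\xi|\ge2$, the principal symbol of the commutator is
\[
\nu_\d\,\omega\cdot\nabla_x\frac{x\cdot\omega}{h_R}=\nu_\d\,\frac{R^2+|x\times\omega|^2}{h_R^3}.
\]
In that region it equals the principal symbol of $\sum_{k=0}^3L_k^*L_k$, where
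\[
L_0=Rh_R^{-3/2}\circ\chi\nu_\d^{1/2},\qquad L_k=\Op\big(\chi\nu_\d^{1/2}h_R^{-3/2}(x\times\omega)_k\big),\quad k=1,2,3 .
\]
The symbols of the $L_k$ are bounded in $S_{\rm sc}(q_\d^{1/2}\jb{x}^{-1/2})$. The two principal symbols differ by an element of $S_{\rm sc}(q_\d\jb{x}^{-1})$ whose product with $\chi_2$ is zero. Consequently
\[
\mathcal K=\Big(i[\chi\La_\d,\Op(m_R)]-\sum_kL_k^*L_k\Big)\chi_2\in\Psi\big(q_\d\jb{x}^{-2}\jb{\xi}^{-1}\big).
\]
This operator does not involve $\lambda$. Each $z=z_j^\pm$ satisfies $z=\chi_2z=\chi_{\lambda/2}z$, and $\lambda\chi_{\lambda/2}$ is bounded in $S(\jb{\xi})$ uniformly in $\lambda$. Hence
\[
|(\mathcal Kz,z)_{L^2}|\le C_*\lambda^{-1}\|\jb{x}^{-1}q_\d^{1/2}z\|_0^2 .
\]
We insert this in \eqref{eq:mor}, drop the terms with $k\ge1$, use \eqref{eq:XY}, and take the supremum over $R$. By \eqref{P}, the multiplier $(q_\d/\nu_\d)^{1/2}$ lies in $S(1)$ and is bounded on $X$. We arrive at
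\[
\sum_{j,\pm}\|q_\d^{1/2}z_j^\pm\|_X^2\le C\cN^2+C_*\lambda^{-1}\sum_{j,\pm}\|q_\d^{1/2}z_j^\pm\|_X^2 .
\]
Now fix $\lambda\ge2C_*$. The function $\chi_\lambda V$ is recovered from the $z_j^\pm$ by multipliers in $S(1)$. Together with \eqref{eq:en}, this shows
\[
\|\chi_\lambda V\|_{L^\infty L^2}+\|q_\d^{1/2}\chi_\lambda V\|_X\lesssim\cN .
\]

\emph{Part 4. Low frequencies.} The function $(1-\chi_\lambda)V$ solves the constant coefficient system with source
\[
(1-\chi_\lambda)F+\big((1-\chi_\lambda)\diver^s_\d(aH),0\big).
\]
Since $1-\chi_\lambda$ has compact support, the second term has the form $\cR V$. By \eqref{eq:rem}, Duhamel's formula and the first bound of Proposition \ref{prop:free}, $(1-\chi_\lambda)V$ obeys the same estimate as $\chi_\lambda V$. Thus $\|V\|_{L^\infty L^2}+\|q_\d^{1/2}V\|_X\lesssim\cN$. For small $\eta_1$, the last term of $\cN$ is absorbed by the left side.
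\end{proof}

\section{Global existence and the vanishing horizon limit}\label{se:global}

\begin{theo}[\textbf{Global existence}]\label{th:global}
Assume \eqref{P}, and let $W$ be as in Section \ref{se:prelim}. There are $N\in\mathbb N$ and $c,C>0$, depending only on $s$, $w$ and $W$, with the following property. Let $U_0\in\cH^\infty$ with $0<\e:=\|U_0\|_N\le c$, and let $U^\d$ denote the solution of \eqref{eq:sys} with initial value $U_0$.
\begin{enumerate}[a)]
\item If $0<\d\le1$ and
\[
\e\log(e/\d)\le c,
\]
then $U^\d$ exists for all $t\ge0$ and $\sup_t\|U^\d(t)\|_N\le C\e$. Moreover, there is $U_+\in\cH^{N-1}$ such that
\[
\lim_{t\to\infty}\|U^\d(t)-E_\d(t)U_+\|_{N-1}=0 .
\]
\item For every $\d\in[0,1]$, the solution exists on $[0,e^{c/\e}]$. On this interval,
\[
\|U^\d(t)\|_N\le C\e,\qquad\|U^\d(t)-U^0(t)\|_{L^2}\le C\e\,\d^2t .
\]
\end{enumerate}
\end{theo}

\begin{proof}
Take $N=2k_0+22$. For a solution $U$ on $[0,T]$ with initial value $U_0$, let
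\[
\mathcal Q(T)=\sup_{[0,T]}\|U\|_N+\sum_{|\a|\le N-7}\|U_\a\|_Y .
\]
We show that, for a small fixed $\eta\le\min\{1,\eta_0\}$,
\begin{equation}\label{eq:boot}
\mathcal Q(T)\le\eta\quad\Longrightarrow\quad\sup_{[0,T]}\|U\|_N\lesssim\e\quad\text{and}\quad\mathcal Q(T)\lesssim\ell\e .
\end{equation}

\emph{Part 1. The majorant.} By uniqueness, $U(t)\ne0$ for all $t$. So
\[
\rho_0=\jb{\cdot}^{-4}*\sum_{|\a|\le N-7}|U_\a|
\]
is a majorant. By \eqref{eq:sob} and \eqref{eq:conv}, $\|\rho_0\|_{L^\infty}+\|\rho_0\|_Y\lesssim\eta$. We claim that
\begin{equation}\label{eq:dom}
|\p_t^jU_\a|\lesssim\rho_0\qquad\text{for }j+|\a|\le N-10 .
\end{equation}
For $j=0$ this is the embedding $W^{3,1}\subset L^\infty$ on unit balls. The general case follows by induction on $j$ from \eqref{eq:sys} and the chain rule. Indeed, $Q^s_\d$ is a probability density supported in the unit ball, so $Q^s_\d*\rho_0\lesssim\rho_0$.

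Since $1+N/2+k_0=N-10$, there is a fixed multiple $\rho$ of $\rho_0$ that bounds all derivatives of order at most $k_0$ of $A(G)-A_0$, $b_{\a\b}$ and $\tilde b_{\a\b}$, for $|\a|\le N$. In particular, the operators $q_\d\circ b_{\a\b}$ and $q_\d\circ\tilde b_{\a\b}$ satisfy \eqref{eq:rem}.

\emph{Part 2. The top order.} Put $\mathcal L=\sum_{|\a|\le N}\|q_\d^{1/2}U_\a\|_X$. Theorem \ref{th:var}, applied to \eqref{eq:quasi} with $a=A(G)-A_0$, and \eqref{eq:rem} give
\[
\sup_{[0,T]}\|U\|_N+\mathcal L\lesssim\e+\eta\mathcal L .
\]
For small $\eta$, the left side is therefore $O(\e)$.

\emph{Part 3. The lower orders.} Let $F=(\diver^s_\d(\sigma(G)-A_0G),0)$. By \eqref{eq:semi} and \eqref{eq:rem},
\begin{equation}\label{eq:source}
\int_0^T\|F(t)\|_{N-1}\,dt\lesssim\eta\mathcal L\lesssim\e .
\end{equation}
We have $U(t)=E_\d(t)U_0+\int_0^tE_\d(t-t')F(t')\,dt'$. Proposition \ref{prop:free} and Minkowski's inequality give $\|U_\a\|_Y\lesssim\ell\e$ for $|\a|\le N-7$. This proves \eqref{eq:boot}.

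\emph{Part 4. Existence and scattering.} The function $\mathcal Q$ is continuous, by \eqref{eq:sob} and dominated convergence in $R$, and $\mathcal Q(0)=\e$. In case \emph{a)} we have $\ell\e\le c$ for all $T$. In case \emph{b)} we have $\ell\e\le3c$ for $T\le e^{c/\e}$. If $c$ is small, \eqref{eq:boot} improves $\mathcal Q\le\eta$ to $\mathcal Q\le\eta/2$. Together with Lemma \ref{lem:local}, this gives existence and the bound on $\|U\|_N$ on the stated intervals. In case \emph{a)}, \eqref{eq:source} holds with $T=\infty$, and we take $U_+=U_0+\int_0^\infty E_\d(-t)F(t)\,dt$.

\emph{Part 5. Convergence.} The difference $V=U^\d-U^0$ vanishes at $t=0$. It solves the system of Theorem \ref{th:var} with horizon $0$, where now
\[
A_0+a=\int_0^1A\big(G^0+\tau(G^\d-G^0)\big)\,d\tau,\qquad F=(q_\d-1)\big(\diver\sigma(G^\d),\nabla v^\d\big).
\]
By \eqref{eq:dom}, a fixed multiple of the sum of the two majorants satisfies the hypotheses of that theorem if $\eta$ is small. Since $|q_\d-1|\lesssim\d^2|\xi|^2$, we have $\|F(t)\|_0\lesssim\d^2\e$. The estimate follows.
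\end{proof}

\begin{rem}
The classical gradient satisfies $\|\nabla u\|_{L^\infty}=\|q_\d^{-1}G\|_{L^\infty}\lesssim\|G\|_3\lesssim\e$. Hence, for small $c$, the deformation $x\mapsto x+u(t,x)$ is an orientation preserving diffeomorphism throughout the evolution. By time reversal, the theorem also holds for negative times.
\end{rem}

\section{Optimality of the logarithmic threshold}\label{se:sharp}

For a unit vector $\mathbf e$, let $p(\theta)=\frac d{d\theta}W(I+\theta\,\mathbf e\otimes\mathbf e)$. This function does not depend on $\mathbf e$, and $p'(0)=c_1^2$. The material is \emph{genuinely nonlinear} if
\[
\gamma:=p''(0)\ne0 .
\]
For example, $\gamma=3c_1^2$ for the Saint Venant--Kirchhoff energy. We adapt the Riccati argument of Lax \cite{Lax} and John \cite{J84}, treating the nonlocal terms as errors.

\begin{theo}[\textbf{Instability above the threshold}]\label{th:sharp}
Under the hypotheses of Theorem \ref{th:global}, assume $\gamma\ne0$. Let $v_0\in C_c^\infty(\R^3,\R^3)$ be a nonzero field of the form $f(|x|)x$. Then there are $b,B,\e_0>0$ with the following property. If
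\[
0<\e\le\e_0\qquad\text{and}\qquad\e\log(1/\d)\ge B,
\]
there is no solution on $[0,e^{B/\e}]$ with $U(0)=(\e v_0,0)$ and $\sup_t\|U(t)\|_N\le e^{b/\e}$. In particular, the solution with these data leaves the ball $\{\|U\|_N\le\min\{1,\eta_0\}\}$ by time $e^{B/\e}$.
\end{theo}

\begin{proof}
The last assertion follows from the first and Lemma \ref{lem:local}. Below, constants may depend on $v_0$, but not on $B$, $\e$ or $\d$.

Put $n(t)=\|U(t)\|_N$ and $8b=c/\|v_0\|_N$. By Theorem \ref{th:global} \emph{b)}, $n(t)\lesssim\e$ for $t\le T_0=e^{8b/\e}$. Let $B\ge8b$ and $T=e^{B/\e}$, and suppose that a solution exists on $[0,T]$ with $n\le e^{b/\e}=T_0^{1/8}$.

\emph{Part 1. The radial equation.} By uniqueness, $v(t)$ is equivariant under rotations, so it is a radial vector field. Write $r=|x|$ and $\mathbf e=x/r$. Then $G=\nabla(\varphi(t,r)x)$ for a scalar $\varphi$. With $\theta=\operatorname{tr}G$ we have
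\[
G=\varphi I+(\theta-3\varphi)\,\mathbf e\otimes\mathbf e,\qquad r\varphi_r=\theta-3\varphi,\qquad\varphi=r^{-3}\int_0^r\theta\,\tau^2d\tau .
\]
The function $\diver v_0$ is nonzero and has zero integral. So there is $r_0>0$ with $\gamma\diver v_0>0$ on $\{r=r_0\}$. Let $\mathsf c=\sqrt{p'(\theta)}\simeq c_1$, and let $r(t)$ solve $r'=\mathsf c$, $r(0)=r_0$. All the following estimates are made along this curve, where $r\simeq1+t$ and hence $n\lesssim r^{1/8}$.

By \eqref{eq:sob}, the quantities $\p_t\theta$ and $\nabla^kG$, $k\le4$, are $O(n/r)$. By the Cauchy--Schwarz inequality and the formulas for $\varphi$, we have $\p_r^k\varphi=O(nr^{-3/2})$ for $k\le2$.

Isotropy gives $\sigma(G)-A_0G=\sigma_1\,\mathbf e\otimes\mathbf e+\sigma_2I$, where $\sigma_1,\sigma_2$ are smooth functions of $(\theta,\varphi)$ that vanish to second order at the origin. For $\varphi=0$, their sum is $p(\theta)-c_1^2\theta$. Therefore
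\begin{align*}
\diver\diver\sigma(G)&=c_1^2\Delta\theta+\p_r^2(\sigma_1+\sigma_2)+\frac{4\p_r\sigma_1+2\p_r\sigma_2}r+\frac{2\sigma_1}{r^2}\\
&=c_1^2\Delta\theta+\p_r^2\big(p(\theta)-c_1^2\theta\big)+O(n^2r^{-5/2}).
\end{align*}
By \eqref{eq:sys}, $\p_t^2\theta=Q^s_\d*Q^s_\d*\diver\diver\sigma(G)$. The kernel $Q^s_\d*Q^s_\d$ is an even probability density supported in $B(0,2\d)$. By Taylor's formula, removing it changes the right side by $O(\d^2n/r)$. For $\Theta=r\theta$ we conclude that
\begin{equation}\label{eq:Theta}
\Theta_{tt}-\mathsf c^2\Theta_{rr}=\frac\gamma r\,\Theta_r^2+O(\mathsf E),\qquad\mathsf E:=n^2r^{-3/2}+\d^2n .
\end{equation}
Here and below, cubic errors $O(n^3r^{-2})$ are absorbed in $\mathsf E$ because $n\lesssim r^{1/8}$.

\emph{Part 2. The Riccati equation.} Let $L=\p_t+\mathsf c\,\p_r$ and $\psi_\pm=\Theta_t\pm\mathsf c\,\Theta_r$, so that $\psi_\pm=O(n)$. We have
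\[
L\mathsf c=\frac{p''(\theta)}{2\mathsf c}\,\frac{\psi_+-\mathsf c\,\theta}r=\frac{\gamma\psi_+}{2c_1r}+O(nr^{-3/2}).
\]
Using \eqref{eq:Theta} and $\Theta_r=(\psi_+-\psi_-)/(2\mathsf c)$, we find
\[
L\psi_-=\Theta_{tt}-\mathsf c^2\Theta_{rr}-(L\mathsf c)\Theta_r=\frac\gamma{4c_1^2r}\big(\psi_-^2-\psi_+\psi_-\big)+O(\mathsf E).
\]
The integrating factor $\mathsf c^{1/2}$ removes the mixed term. Thus $\zeta=\frac\gamma{4c_1^2}(\mathsf c/c_1)^{1/2}\psi_-$ satisfies, along the curve,
\[
\zeta'=\frac{\zeta^2}r+O(\mathsf E).
\]
At $t=0$ we have $\Theta=0$ and $\Theta_t=\e r\,Q^s_\d*\diver v_0$. Since $\d\le e^{-8b/\e}$ is small, $\zeta(0)\ge2\kappa\e$ for a fixed $\kappa>0$. Splitting the time interval at $T_0$ and using $\d\le1/T$ gives
\[
\int_0^T\mathsf E\,dt\lesssim\e^2+T_0^{1/4}T_0^{-1/2}+\d^2T\,T_0^{1/8}\lesssim\e^2 .
\]
For small $\e_0$, it follows that $\zeta(t)\ge\Xi(t):=\kappa\e+\int_0^t\zeta^2r^{-1}dt'$. Then $\Xi'\ge\Xi^2/r$, and integration yields
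\[
\frac1{\kappa\e}\ge\int_0^T\frac{dt}{r(t)}\gtrsim\log T=\frac B\e .
\]
This is a contradiction if $B$ is large.
\end{proof}

\section{Conclusions}

For a genuinely nonlinear isotropic material, Theorems \ref{th:global} and \ref{th:sharp} determine the stability threshold of the reference state in the norm $\|\cdot\|_N$. As $\d\to0$, it has exact order $1/\log(1/\d)$. The nonlocal model thus agrees with classical elasticity to second order on bounded time intervals, while its long-time behaviour is different.

Several questions remain open. Theorem \ref{th:sharp} does not decide whether, for $\d>0$, solutions above the threshold become singular or only develop short oscillations. We have not tried to minimize $N$. For $s<1/4$, kernels that violate \eqref{P} are not covered; they carry waves of zero group velocity, for which our space-time estimates are not available. Anisotropic materials and domains with boundary also lie outside the method, which relies on rotations.

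\appendix

\section{Auxiliary results}

In polar coordinates, $\La(r)=4\pi\int_0^\infty t\bar Q(t)\sin(rt)\,dt$, where $Q(x)=\bar Q(|x|)$. Hence
\begin{equation}\label{eq:cos}
\La'(r)=4\pi\int_0^\infty\Phi(t)\cos(rt)\,dt,\qquad\Phi(t)=t^2\bar Q(t).
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:q}]
The kernel $Q$ is radial, compactly supported and of integral one. So $q$ is even and entire, and $q(0)=1$. It is positive on $\R$ by \cite[Prop.\ 5.5]{BCM1}; under \eqref{P} this also follows from $q(r)=\int_0^1\La'(\tau r)\,d\tau$. Formula \eqref{eq:cos} gives $\La'''(0)<0$.

Let $a_0=w(0)/(2+s)$. The function $\Phi(|t|)-a_0|t|^{-s}$ is a multiple of $t^2$ near $0$, is smooth on $\R$, and equals $-a_0|t|^{-s}$ for $|t|\ge1$. Its Fourier transform therefore decays rapidly at infinity, together with all derivatives. The Fourier transform of $|t|^{-s}$ is a positive multiple of $|r|^{s-1}$. Thus $\La'(r)=C_sr^{s-1}$ up to a rapidly decaying function, with $C_s>0$. The remaining assertions follow by differentiation and integration.
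\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:P}]
\emph{Part a).} We have $w=\int_0^1\mathbf 1_{[0,\tau]}\,|w'(\tau)|\,d\tau$. By linearity and scaling in \eqref{eq:cos}, it suffices to treat $w=\mathbf 1_{[0,1]}$, for which $\Phi=(t^{-s}-t^2)_+/(2+s)$. After an integration by parts, we must show that
\[
\int_0^1(st^{-1-s}+2t)\sin(rt)\,dt=sr^s\int_0^r\frac{\sin x}{x^{1+s}}\,dx+2\,\frac{\sin r-r\cos r}{r^2}=:I_1+I_2
\]
is positive. This is clear for $r\le\pi$.

For $r\ge\pi$, the integral in $I_1$ is smallest at $r=2\pi$. Since $(x^{-s}-\pi^{-s})\sin x\ge0$ on $(0,2\pi)$,
\[
I_1\ge s(r/\pi)^s\int_0^{2\pi}\frac{\sin x}x\,dx\ge0.354\,(r/\pi)^{1/4}.
\]
The function $\sin r-r\cos r$ decreases on $[\pi,2\pi]$. It equals $-1$ at $3\pi/2$ and exceeds $-3.8$ at $5.3$. Hence $I_2\ge-2/\pi^2$ on $[\pi,3\pi/2]$, and $I_2\ge-7.6\,(3\pi/2)^{-2}>-0.35$ on $[3\pi/2,5.3]$. For $r\ge5.3$ we have $I_2\ge-2\sqrt{1+r^2}/r^2>-0.39$, while $I_1>0.40$. In all cases $I_1+I_2>0$.

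\emph{Part b).} Let $\psi\in C^\infty(\R)$ be nonincreasing, equal to $1$ on $(-\infty,-3]$ and to $0$ on $[-1,\infty)$, convex on $[-2,\infty)$, and positive at $-2$. For $\vartheta>0$, the function $w(t)=\psi(\vartheta\log t)$ is admissible after normalization. Put $y=\log t$ and $m(y)=-\vartheta\psi'(\vartheta y)\ge0$. Differentiation and one integration by parts give
\begin{align*}
t^{2+s}\Phi''(t)&=2t^{2+s}\bar Q(t)-(1-s)w(t)-tw'(t)\\
&=\frac{s(1+s)}{2+s}\,\psi(\vartheta y)+m(y)-\frac2{2+s}\int_0^\infty m(y+z)e^{-(2+s)z}dz .
\end{align*}
If $\vartheta y\ge-2$, then $m(y+z)\le m(y)$, and the expression is nonnegative. If $\vartheta y<-2$, its first term is bounded below by a positive constant, while the integral is $O(\vartheta)$. So $\Phi$ is convex for small $\vartheta$. As in P\'olya's criterion, \eqref{eq:cos} then gives
\[
\La'(r)=4\pi r^{-2}\int_0^\infty\Phi''(t)\big(1-\cos(rt)\big)\,dt>0 .\qedhere
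\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:local}]
By Plancherel's theorem, $(A_0H,H)_{L^2}\ge\min\{c_1^2,c_2^2\}\|H\|_0^2$ for curl-free $H$. Let $(v,H)$ be the difference of two solutions, and let $\bar A$ be the average of $A$ along the segment joining them. Then $\|v\|_0^2+(\bar AH,H)_{L^2}$ is comparable to $\|(v,H)\|_0^2$, and its time derivative is $((\p_t\bar A)H,H)_{L^2}$. Gronwall's inequality gives uniqueness.

For existence, apply the multiplier $\mathbf 1_{\{|\xi|\le j\}}$ to the data and to the right side of \eqref{eq:sys}. It commutes with $Z$, and the result is an ordinary differential equation in each $\cH^k$, $k\ge7$. Let
\[
\mathcal E_k=\sum_{|\a|\le k}\Big(\|v_\a\|_0^2+(A(G)G_\a,G_\a)_{L^2}\Big)\simeq\|U\|_k^2 .
\]
The multiplier is a self-adjoint projection that fixes $v_\a$, so \eqref{eq:quasi} gives
\[
\mathcal E_k'=\sum_{|\a|\le k}\Big(\big((\p_tA(G))G_\a,G_\a\big)_{L^2}+2\sum_\b(b_{\a\b}G_\b,q_\d v_\a)_{L^2}\Big).
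\]
Since $|q_\d|\le1$, Sobolev's inequality yields $\mathcal E_k'\le C_k(\|U\|_{k-1})\|U\|_{k-1}\mathcal E_k$ for $k\ge7$, uniformly in $j$ and $\d$. For $k=N$ and small $\eta_0$, this keeps $\|U\|_N$ small and $|G|\le r_*$ on $[0,1]$. By induction on $k$, all higher norms are then bounded on $[0,1]$. A subsequence converges, locally uniformly with all spatial derivatives, to a function that satisfies \eqref{eq:sys} and is bounded in every $\cH^k$. The equation then gives smoothness in time.
\end{proof}

\end{document}
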